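\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Forb}{Forb}

\begin{document}
\title{On the growth of sparse regular partitions in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify hereditary graph properties by the number of parts they require in the sparse regularity lemma of Kohayakawa, R\"odl and Scott, where errors are measured relative to the density of the graph. For a hereditary property $\mathcal{H}$, let $S_{\mathcal{H}}(\epsilon)$ be the least number of parts which suffices for all large members of $\mathcal{H}$. We prove that $S_{\mathcal{H}}$ is constant, or lies between a polynomial and a single exponential, or is of tower type, and that the middle range contains no further jump. In contrast to the dense setting, VC-dimension does not determine the tower range. There is exactly one other obstruction, namely the presence of sparse quasirandom bipartite graphs. The main step is a universality theorem: a hereditary property containing a single sequence of sparse graphs whose edges do not concentrate in dense spots contains sparse induced models of every bipartite graph.
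\end{abstract}
\maketitle

\section{Introduction}

A \emph{hereditary graph property} is a class of finite graphs which is closed under isomorphism and under deleting vertices. This paper concerns the cost of Szemer\'edi's Regularity Lemma \cite{Sz} inside such a class. For arbitrary graphs, Gowers \cite{Gowers} proved that an $\e$-regular partition may need a tower-type number of parts (see also Fox--Lov\'asz \cite{FL}). For graphs of bounded VC-dimension, polynomially many parts suffice, by work of Alon--Fischer--Newman \cite{AFN}, Lov\'asz--Szegedy \cite{LS} and Fox--Pach--Suk \cite{FPS2}. Alon, Fox and Zhao \cite{AFZ} pointed out that these results yield a dichotomy for hereditary properties, and Terry \cite{Terry} completed it to the following classification. Here $M_{\calH}(\e)$ is the least $M$ such that every sufficiently large graph in $\calH$ has an $\e$-regular partition with at most $M$ parts, and $\Tw(x)$ is a tower of twos of height about $x$.

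\begin{theorem}[Terry \cite{Terry}]\label{thm:dense}
Every hereditary graph property $\calH$ satisfies one of the following as $\e\to 0$.
\begin{enumerate}
\item $\calH$ has infinite VC-dimension and $M_{\calH}(\e)\geq \Tw(\Omega(\e^{-2}))$.
\item $\calH$ has finite VC-dimension and $\e^{-1+o(1)}\leq M_{\calH}(\e)\leq \e^{-O(1)}$.
\item $M_{\calH}(\e)$ is eventually constant.
\end{enumerate}
\end{theorem}

The main result of \cite{Terry} is an analogue for weak regularity in $3$-uniform hypergraphs. It was sharpened by Gishboliner, Shapira and Wigderson \cite{GSW}, and extended to all uniformities by Sheats and Terry \cite{ST}.

These theorems see only the dense members of a property, since the trivial partition is already $\e$-regular when a graph has $o(n^2)$ edges. For sparse graphs, one measures errors relative to the density. Write $d_G(X,Y)$ for the density of edges between $X$ and $Y$, and $p(G)=d_G(V,V)$ for the density of $G=(V,E)$.

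\begin{definition}\label{def:reg}
A pair $(X,Y)$ of nonempty vertex sets is \emph{$(\e,p)$-regular} in $G$ if
$$
|d_G(X',Y')-d_G(X,Y)|\leq \e p
$$
whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\geq \e|X|$ and $|Y'|\geq \e|Y|$. A partition $\calP$ of $V$ is \emph{sparse $\e$-regular} if at least $(1-\e)|V|^2$ elements of $V^2$ lie in an $(\e,p(G))$-regular pair of parts. Replacing $p(G)$ by $1$ gives the definition of an \emph{$\e$-regular} partition used in \cite{Terry}.
\end{definition}

Kohayakawa and R\"odl (see \cite{Koh}) proved that graphs without dense spots have sparse $\e$-regular partitions of bounded size, and Scott \cite{Scott} proved this for all graphs. Thus the following function is well defined.

\begin{definition}
For a hereditary graph property $\calH$, let $S_{\calH}(\e)$ be the least $S$ such that every sufficiently large graph in $\calH$ has a sparse $\e$-regular partition with at most $S$ parts.
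\end{definition}

\begin{question}\label{q:S}
How can $S_{\calH}(\e)$ grow as $\e\to 0$? For which $\calH$ does the sparse regularity lemma avoid tower-type bounds?
\end{question}

Clearly $S_{\calH}\geq M_{\calH}$. However, the method behind Theorem \ref{thm:dense} is not available here. It reduces $\calH$ to those graphs which have arbitrarily large blowups in $\calH$, and this discards the sparse members. Our main result answers Question \ref{q:S}.

\begin{theorem}\label{thm:main}
Every hereditary graph property $\calH$ satisfies one of the following as $\e\to 0$.
\begin{enumerate}
\item (Tower) $\Tw(\Omega(\e^{-1/2}))\leq S_{\calH}(\e)\leq \Tw(O(\e^{-9}))$.
\item (Intermediate) For some $C>0$, $\e^{-1+o(1)}\leq S_{\calH}(\e)\leq 2^{\e^{-C}}$.
\item (Constant) $S_{\calH}(\e)$ is eventually constant.
\end{enumerate}
\end{theorem}

We also determine which properties lie in each range. Informally, a \emph{$\delta$-model} of a bipartite graph $\Gamma$ is obtained by replacing the vertices of $\Gamma$ by sets of equal size, and the edges by quasirandom bipartite graphs of a common density $\rho\leq\delta$, with relative error $\delta$ (see Definition \ref{def:model}). A $\delta$-model of a single edge is simply a sparse quasirandom bipartite graph. We call $\calH$ \emph{expansive} if it contains a $\delta$-model of a single edge for every $\delta>0$.

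\begin{theorem}\label{thm:char}
Let $\calH$ be a hereditary graph property.
\begin{enumerate}
\item $\calH$ is in the tower range if and only if it has infinite VC-dimension or is expansive.
\item $\calH$ is in the constant range if and only if $M_{\calH}$ is bounded and $\calH$ does not contain every perfect matching.
\end{enumerate}
\end{theorem}

For example, the incidence graphs of points and lines over finite fields generate an expansive property, by the expander mixing lemma. So this property is in the tower range, although its VC-dimension is $2$. Over the real numbers the growth is polynomial, by \cite{FPS1}. For properties defined by finitely many forbidden induced subgraphs, the criterion is very simple.

\begin{corollary}\label{cor:finite}
Let $\calF$ be a finite set of graphs. Then $S_{\Forb(\calF)}(\e)\leq 2^{\e^{-O(1)}}$ if $\calF$ contains a forest, a co-bipartite graph and a split graph. Otherwise $S_{\Forb(\calF)}$ is of tower type.
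\end{corollary}

It may seem odd that quasirandom graphs are the obstruction, as they have regular partitions with two parts. The reason is that their induced subgraphs are universal. Call a sequence of graphs $(G_n)$ \emph{diffuse} if $0<p(G_n)\to 0$ and there is $\alpha>0$ with the following property. For every $s$ and all large $n$, in every partition of $V(G_n)$ into at most $s$ parts, the pairs of parts of density at least $\alpha p(G_n)$ contain at least $\alpha |V(G_n)|^2$ pairs of vertices. This is a weak way of saying that the edges do not all lie in dense spots. It holds, for instance, for sparse sequences which are upper-uniform in the sense of Kohayakawa and R\"odl.

\begin{theorem}\label{thm:univ}
For a hereditary graph property $\calH$, the following are equivalent.
\begin{enumerate}
\item $\calH$ contains a diffuse sequence.
\item $\calH$ is expansive.
\item For every balanced bipartite graph $\Gamma$ and every $\delta>0$, $\calH$ contains a $\delta$-model of $\Gamma$ with no $4$-cycle.
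\end{enumerate}
\end{theorem}

Finally, the exponential bound in Theorem \ref{thm:main} is best possible, and the intermediate range cannot be subdivided. This differs from all of the dense classifications mentioned above.

\begin{theorem}\label{thm:between}
Let $\Delta\colon[1,\infty)\to[1,\infty)$ be nondecreasing, with $\Delta(x)\leq x$. There are a hereditary graph property $\calH$ and constants $c,C>0$ such that, for all small $\e$,
$$
\e^{-c\Delta(\e^{-c})}\leq S_{\calH}(\e)\leq \e^{-C\Delta(\e^{-C})}.
$$
\end{theorem}

We now describe the proof of the jump from exponential to tower. Suppose a sparse graph has no sparse $\e$-regular partition of exponential size. We first find a weighted subgraph which is quasirandom to a fixed accuracy, and which is extremely close in cut norm to a bounded function. This subgraph may carry only a tiny fraction of the edges, so it is far from induced. We then sample very few vertices on one side, and choose vertices on the other side conditioned on the rare event that they have prescribed numbers of neighbors in the sample. The conditioning amplifies the quasirandom edges and eliminates all the others.

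Several ingredients are adapted from the literature. The first step combines a variant of Scott's modified index \cite{Scott} with the weak regularity argument of Frieze and Kannan \cite{FK} and the usual density increment for finding one regular pair (see \cite{PRR}). Our use of Grothendieck's inequality is in the spirit of \cite{ACHKRS}, and Lemma \ref{lem:sample} is a form of the cut norm sampling estimate of Rudelson and Vershynin \cite{RV}. Sparse sampling of one side is a familiar way to find induced subgraphs, see for instance \cite{KO}. Forests also govern the existence of linear anticomplete pairs in bipartite graphs, by a theorem of Scott, Seymour and Spirkl \cite{SSS}. Our upper bound does not go through such pairs, which can be absent even in degree-bounded classes, as Tomon \cite{Tomon} has shown.

We leave two problems open. Our theorems are only for graphs, and we do not know whether the jump from exponential to tower persists for sparse weak regularity in hypergraphs. We also do not determine the height of the tower in range (1), or whether it depends on $\calH$.

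\subsection{Outline}
Section \ref{sec:pre} contains notation and background. In Section \ref{sec:seed} we find the weighted subgraph described above, and in Section \ref{sec:models} we use it to build induced models and prove Theorem \ref{thm:univ}. Section \ref{sec:tower} contains the jump from exponential to tower and the proof of Corollary \ref{cor:finite}. Section \ref{sec:const} contains the jump from constant to polynomial, followed by the proofs of Theorems \ref{thm:main} and \ref{thm:char}. Theorem \ref{thm:between} is proved in Section \ref{sec:between}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation and definitions}
Set $\Tw(1)=1$, $\Tw(i+1)=2^{\Tw(i)}$ and $\Tw(x)=\Tw(\lceil x\rceil)$. Throughout, $0<\e<1/2$. For a graph $G=(V,E)$, let $1_G\colon V^2\to\{0,1\}$ be the adjacency function, and let $N[v]$ consist of $v$ and its neighbors. Put
$$
e_G(X,Y)=\sum_{(x,y)\in X\times Y}1_G(x,y),\qquad d_G(X,Y)=\frac{e_G(X,Y)}{|X||Y|},\qquad \mu(X)=\frac{|X|}{|V|}.
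$$
The \emph{measure} of a set of pairs of parts is the sum of $\mu(X)\mu(Y)$ over its members. We write $\Forb(\calF)$ for the class of graphs with no induced subgraph in $\calF$. The \emph{VC-dimension} of a graph is that of its system of neighborhoods, and the VC-dimension of a property is the supremum over its members.

Two observations will be used without comment. First, a pair of density at most $\e^3p$ is $(\e,p)$-regular, since every subpair in Definition \ref{def:reg} has density in $[0,\e p]$. Second, an $\e p(G)$-regular partition of $G$ is sparse $\e$-regular.

\subsection{Background on dense regularity}
Besides Theorem \ref{thm:dense}, we use the following results. The second is stated in the form recorded in \cite{Terry}.

\begin{theorem}[\cite{AFN,LS,FPS2}]\label{thm:vc}
For every $d$ there is $C$ such that, for all $0<\e<1/2$, every graph of VC-dimension at most $d$ has an $\e$-regular partition with at most $\e^{-C}$ parts.
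\end{theorem}

\begin{theorem}[Fox--Lov\'asz \cite{FL}]\label{thm:FL}
There is $c>0$ such that, for every sufficiently small $\tau>0$, there are arbitrarily large bipartite graphs with sides of equal size, all of whose $\tau$-regular partitions have at least $\Tw(c\tau^{-2})$ parts.
\end{theorem}

\begin{fact}[Folklore, see \cite{Terry}]\label{fact:vc}
A hereditary graph property has infinite VC-dimension if and only if it contains all bipartite graphs, all co-bipartite graphs, or all split graphs.
\end{fact}

\subsection{The cut norm and models}
A \emph{kernel} is a real function $k$ on a product $X\times Y$ of finite probability spaces. Measures are uniform unless we say otherwise. We write $\E$ for averages over such spaces, with the corresponding inner products and norms $\|\cdot\|_1,\|\cdot\|_2$. We write $\Ex$ for expectations in random constructions. Given $g\colon X\to\mathbb{R}$, let $k_g(y)=\E_x g(x)k(x,y)$, and define
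$$
\|k\|=\max_{|g|,|h|\leq 1}\big|\E_{x,y}g(x)k(x,y)h(y)\big|=\max_{|g|\leq 1}\|k_g\|_1 .
$$
Then $\|k\|\leq\|k\|_1\leq \|k\|_2$, and $\|k\|\leq 4\max|\E\, 1_{X'\times Y'}k|$, where the maximum is over $X'\subseteq X$ and $Y'\subseteq Y$. Multiplying $k$ by a function of one variable bounded by $1$ does not increase $\|k\|$. Restricting $k$ to a rectangle of measure $\alpha$, with renormalized measures, multiplies $\|k\|$ by at most $1/\alpha$.

\begin{definition}\label{def:model}
Let $\Gamma$ be a bipartite graph with sides of equal size. A graph $G$ is a \emph{$\delta$-model of $\Gamma$} if there are a homomorphism $\pi\colon G\to\Gamma$, all of whose fibers have the same size, and $0<\rho\leq\delta$, such that
$$
\big\|\rho^{-1}1_G-1_\Gamma\circ(\pi\times\pi)\big\|\leq\delta .
$$
\end{definition}

If $\delta<p(\Gamma)$, then such a $G$ has an edge and $p(G)\leq\rho(1/2+\delta)\leq\rho$. In particular, it has at least $\delta^{-1/2}$ vertices.

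Grothendieck's inequality (see \cite{AN}) says that for vectors $u_x,v_y$ in a real Hilbert space,
\begin{equation}\label{eq:groth}
\big|\E_{x,y}k(x,y)\langle u_x,v_y\rangle\big|\leq 2\|k\|\max_x\|u_x\|\max_y\|v_y\|.
\end{equation}
We also need a sampling lemma whose error involves only the $L^2$ norm.

\begin{lemma}\label{lem:sample}
Let $\xi_1,\ldots,\xi_m$ be independent random functions on $Y$ with $\Ex\|\xi_i\|_2^2\leq\sigma^2$, regarded as the rows of a kernel $\xi$ on $[m]\times Y$. Then
$$
\Ex\|\xi\|\leq\max_{|h|\leq1}\frac1m\sum_{i=1}^m\Ex|\langle\xi_i,h\rangle|+\frac{2\sigma}{\sqrt m}.
$$
In particular, a sample of $m$ independent rows of a kernel $k$ has expected norm at most $\|k\|+2\|k\|_2/\sqrt m$. A sample of $m$ rows and $m$ columns has expected norm at most $\|k\|+4\|k\|_2/\sqrt m$.
\end{lemma}
\begin{proof}
We have $m\|\xi\|=\max_h\sum_i|\langle\xi_i,h\rangle|$. Let $s_1,\ldots,s_m$ be independent uniform signs. The contraction principle (see the proof of \cite[Theorem 4.12]{LT}) states that $\Ex\sup_{t\in T}\sum_i s_i|t_i|\leq\Ex\sup_{t\in T}\sum_i s_it_i$ for every bounded $T\subseteq\mathbb{R}^m$. By symmetrization and contraction,
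\begin{align*}
\Ex\max_h\sum_i\big(|\langle\xi_i,h\rangle|-\Ex|\langle\xi_i,h\rangle|\big)
&\leq2\,\Ex\max_h\sum_is_i|\langle\xi_i,h\rangle|\\
&\leq2\,\Ex\Big\|\sum_is_i\xi_i\Big\|_1\leq2\sigma\sqrt m .
\end{align*}
This proves the first two statements. For the third, sample the rows and then the columns, noting that the row sample has expected $L^2$ norm at most $\|k\|_2$.
\end{proof}

\subsection{An index for sparse partitions}
Let $G=(V,E)$ have density $p>0$. For a partition $\calP$ of $V$, define $u_{\calP}\colon V^2\to\mathbb{R}$ to be $d_G(X,Y)/p$ on each pair of parts $X\times Y$, and set
$$
\Psi(\calP)=\E\sqrt{u_{\calP}}.
$$
Since $\E u_{\calP}=1$, we have $0\leq\Psi(\calP)\leq1$.

\begin{lemma}\label{lem:index}
Suppose $\calQ$ refines $\calP$, and $u_{\calP}\leq K$ on a set $R\subseteq V^2$. Then
$$
\big(\E\,1_R|u_{\calQ}-u_{\calP}|\big)^2\leq8\sqrt K\,\big(\Psi(\calP)-\Psi(\calQ)\big).
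$$
\end{lemma}
\begin{proof}
Write $u=u_{\calP}$ and $v=u_{\calQ}$. On each pair of parts of $\calP$, the function $u$ is constant and equal to the mean of $v$. Hence the mean of $(\sqrt u-\sqrt v)^2$ on that pair is $2\sqrt u$ times the mean of $\sqrt u-\sqrt v$, and the latter mean is nonnegative. So $\E\,1_R(\sqrt u-\sqrt v)^2\leq2\sqrt K(\Psi(\calP)-\Psi(\calQ))$. Now apply Cauchy--Schwarz, using $\E(\sqrt u+\sqrt v)^2\leq4$.
\end{proof}

For completeness, we deduce Scott's theorem with an explicit bound.

\begin{corollary}\label{cor:scott}
Every graph has a sparse $\e$-regular partition with at most $\Tw(O(\e^{-9}))$ parts.
\end{corollary}
\begin{proof}
We may assume $p>0$. Suppose $\calP$ is not sparse $\e$-regular. The pairs with $u_{\calP}>2/\e$ have measure at most $\e/2$, so the union $R$ of the irregular pairs with $u_{\calP}\leq2/\e$ has measure at least $\e/2$. Choose witnesses to irregularity in each of these pairs, and let $\calQ$ be the refinement they generate. Then $|\calQ|\leq|\calP|4^{|\calP|}$ and $\E\,1_R|u_{\calQ}-u_{\calP}|\geq\e^4/2$. By Lemma \ref{lem:index}, $\Psi$ drops by $\Omega(\e^9)$. This can happen only $O(\e^{-9})$ times.
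\end{proof}

\section{Finding a quasirandom weighted subgraph}\label{sec:seed}

In this section and the next, we work with a sequence of graphs $G=G_n$ and a sequence of reals $L=L_n\to\infty$. We usually omit $n$, and ignore finitely many terms. A nonnegative quantity depending on $n$ is \emph{moderate} if it is eventually at most $L^C$ for some constant $C$. It is \emph{negligible} if it is eventually at most $L^{-C}$ for every constant $C$. The product of a moderate and a negligible quantity is negligible, as is any fixed positive power of a negligible quantity.

\begin{definition}\label{def:seed}
Let $\gamma>0$ be fixed, and suppose $p=p(G)$ is positive and negligible. A \emph{$\gamma$-seed} for $G$ consists of nonempty sets $A,B\subseteq V(G)$, not necessarily disjoint, kernels $f,w$ on $A\times B$, and a moderate $M\geq1$, such that the following hold.
\begin{enumerate}[(i)]
\item Every $v\in A\cup B$ satisfies $|N[v]|\leq Mp\min\{|A|,|B|\}$.
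\item $0\leq f\leq (M/p)1_G$, and $\E_af(a,b)=1$ for every $b\in B$.
\item $0\leq w\leq M$, and $\|f-w\|$ is negligible.
\item $\|f-1\|\leq\gamma$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:seed}
Suppose $p=p(G)$ and $\eta$ are positive and negligible. Assume that in every partition of $V=V(G)$ into at most $4^{1/\eta}$ parts, the pairs of density at least $L^{-3}p$ have measure at least $1/L$. Then $G$ has a $\gamma$-seed for every fixed $\gamma>0$.
\end{proposition}
\begin{proof}
Start with the trivial partition. As long as there are $X,Y\subseteq V$ such that refining by $X$ and $Y$ lowers $\Psi$ by more than $\eta$, do so. This stops after at most $1/\eta$ steps, at a partition $\calP$ with at most $4^{1/\eta}$ parts. Let $u=u_{\calP}$ and
$$
R=\{(x,y)\in V^2: L^{-3}\leq u(x,y)\leq2L\}.
$$
By the hypothesis and Markov's inequality, $R$ has measure at least $1/(2L)$. Define $f_0=1_G/(pu)$ on $R$ and $f_0=0$ elsewhere, so that $0\leq f_0\leq(L^3/p)1_G$. Given $X,Y\subseteq V$, let $\calQ$ be the refinement of $\calP$ by $X$ and $Y$. By Lemma \ref{lem:index},
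$$
\big|\E\,1_{X\times Y}(f_0-1_R)\big|=\Big|\E\,1_{X\times Y}1_R\,\frac{u_{\calQ}-u}{u}\Big|\leq L^3\big(8\sqrt{2L}\,\eta\big)^{1/2}.
$$
Thus $\|f_0-1_R\|$ is negligible.

Let $V'$ be the set of vertices of degree at most $8Lp|V|$. Then $\mu(V\setminus V')\leq1/(8L)$, so $R\cap(V')^2$ has measure at least $1/(4L)$. Put $\beta=\min\{\gamma,1\}/100$. Choose nonempty $A,B_0\subseteq V'$ to maximize
$$
d_R(A,B_0)\big(\mu(A)\mu(B_0)\big)^\beta,
$$
where $d_R$ denotes the density of $R$ on a rectangle. The choice $A=B_0=V'$ shows that the maximum is at least $1/(4L)$. Writing $d=d_R(A,B_0)$, it follows that $1/d$, $1/\mu(A)$ and $1/\mu(B_0)$ are moderate.

On $A\times B_0$, set $f_1=f_0/d$ and $w_1=1_R/d$. Then $\|f_1-w_1\|$ is negligible. If $Q\subseteq A\times B_0$ is a rectangle of relative measure $\sigma$, maximality gives
$$
\E\,1_Q(w_1-1)\leq\sigma^{1-\beta}-\sigma\leq\beta .
$$
The complement of $Q$ is a disjoint union of two rectangles and $\E w_1=1$, so also $\E\,1_Q(w_1-1)\geq-2\beta$. Hence $\|w_1-1\|\leq8\beta$ and $\|f_1-1\|\leq9\beta$.

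It remains to normalize the columns. Let $D(b)=\E_af_1(a,b)$. Then $\|D-1\|_1\leq9\beta$, so the set $B=\{b\in B_0:|D(b)-1|\leq1/2\}$ contains at least half of $B_0$. On $A\times B$, define
$$
f(a,b)=f_1(a,b)/D(b)\quad\text{and}\quad w(a,b)=w_1(a,b)/D(b).
$$
Conditions (ii) and (iii) hold for a suitable moderate $M$. Condition (iv) holds because $\|f-1\|\leq4\|f_1-D\|\leq72\beta$. By (ii), some vertex of $V'$ has a neighbor, so $8Lp|V|\geq1$. Therefore $|N[v]|\leq16Lp|V|$ for all $v\in V'$, which gives (i) after increasing $M$.
\end{proof}

\section{Induced models}\label{sec:models}

The goal of this section is the following result.

\begin{proposition}\label{prop:models}
For every balanced bipartite graph $\Gamma$ and every $\delta>0$, there is $\gamma>0$ such that the following holds. If the sequence $G=G_n$ has a $\gamma$-seed, then for all large $n$, some induced subgraph of $G_n$ is a $\delta$-model of $\Gamma$ with no $4$-cycle.
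\end{proposition}

We first show that codegrees in a seed are typically much smaller than degrees.

\begin{lemma}\label{lem:codeg}
Given a seed, let $c(b,b')=\E_af(a,b)f(a,b')$ for $b,b'\in B$. Then $0\leq c\leq M/p$ and $\E c\leq M^2$, and $p\|c\|_2^2$ is negligible.
\end{lemma}
\begin{proof}
The first bound is immediate from (ii). By (i) and (ii), $\E_bf(a,b)\leq M^2$ for every $a$, and hence $\E_{b'}c(b,b')\leq M^2$ for every $b$. Consequently, the functions $f(a,\cdot)$ and $c(b,\cdot)$ on $B$ have squared $L^2$ norm at most $M^3/p$. Now
$$
\|c\|_2^2=\E_{a,b}f(a,b)\big\langle f(a,\cdot),c(b,\cdot)\big\rangle .
$$
By (\ref{eq:groth}), replacing the first factor by $w(a,b)$ changes this by at most $2\|f-w\|M^3/p$. After the replacement, the expression is at most
$$
M\,\E_{b'}\big(\E_af(a,b')\big)\big(\E_bc(b,b')\big)\leq M^3 .
$$
So $p\|c\|_2^2\leq2M^3\|f-w\|+pM^3$, which is negligible.
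\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:models}.}
Identify each side of $\Gamma$ with $[t]$. Fix an integer $K\geq2$ with $40/\sqrt K\leq\delta$, and set $\gamma=1/(24t^3K^3)$. Let $A,B,f,w,M$ be a $\gamma$-seed, let $c$ be as in Lemma \ref{lem:codeg}, and put $m=\lceil1/(LMp)\rceil$. Then
\begin{equation}\label{eq:m}
mMp=o(1),\qquad c/m\leq LM^2,\qquad\text{and both }1/m\text{ and }\|c\|_2^2/m\text{ are negligible.}
\end{equation}

Let $\Lambda=[t]\times[K]$, and for $j\in[t]$ let $\Lambda_j=\{(i,l)\in\Lambda:ij\in E(\Gamma)\}$. Choose vertices $a_{\lambda,\alpha}\in A$, for $(\lambda,\alpha)\in\Lambda\times[m]$, uniformly and independently. We think of each $\lambda\in\Lambda$ as indexing a block of $m$ vertices. A vertex representing $j$ should have one neighbor in each block from $\Lambda_j$, and no other neighbor in the sample. Accordingly, let $\Omega_j=B\times[m]^{\Lambda_j}$, and define
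$$
\nu_j(b,\bar\alpha)=\prod_{\lambda\in\Lambda_j}f(a_{\lambda,\alpha_\lambda},b),\qquad Z_j=\E\nu_j,\qquad Y_\lambda(b)=\E_{\alpha\in[m]}f(a_{\lambda,\alpha},b).
$$
The random functions $Y_\lambda$ are independent, and
\begin{equation}\label{eq:moments}
\Ex Y_\lambda(b)=1,\qquad\Ex Y_\lambda(b)Y_\lambda(b')=1+\frac{c(b,b')-1}{m}.
\end{equation}
For distinct $\lambda,\lambda'\in\Lambda_j$, let $k_{j\lambda\lambda'}$ be the kernel on $[m]^2$ obtained by averaging $\nu_j$ over all coordinates other than $\alpha_\lambda$ and $\alpha_{\lambda'}$. Our first claim says that the neighbors in two different blocks are nearly independent.

\begin{claim}\label{cl:indep}
$\Ex\|k_{j\lambda\lambda'}-1\|\leq2\gamma+o(1)$ and $\Ex\|k_{j\lambda\lambda'}\|_2^2=o(m)$.
\end{claim}
\begin{proof}
For a kernel $v$ on $A\times B$ and a function $\theta$ on $B$, write
$$
T^v_\theta(a,a')=\E_bv(a,b)v(a',b)\theta(b).
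$$
Let $\omega$ be the product of the functions $Y_\kappa$ over $\kappa\in\Lambda_j\setminus\{\lambda,\lambda'\}$. Conditionally on $\omega$, the kernel $k_{j\lambda\lambda'}$ is a sample of $m$ rows and $m$ columns of $T^f_\omega$. By (\ref{eq:m}) and (\ref{eq:moments}), $\Ex\omega(b)=1$, and there is a moderate $M'$ such that for all $b,b'$,
\begin{equation}\label{eq:omega}
\Ex\omega(b)\omega(b')\leq M'\quad\text{and}\quad|\Ex\omega(b)\omega(b')-1|\leq M'\,\frac{c(b,b')+1}{m}.
\end{equation}
Hence
$$
\Ex\|k_{j\lambda\lambda'}\|_2^2=\Ex\|T^f_\omega\|_2^2=\E_{b,b'}c(b,b')^2\,\Ex\omega(b)\omega(b')\leq M'\|c\|_2^2=o(m).
$$
By Lemma \ref{lem:sample}, it now suffices to prove $\Ex\|T^f_\omega-1\|\leq2\gamma+o(1)$. We compare $T^f_\omega$, $T^w_\omega$, $T^w_1$, $T^f_1$ and $1$, in this order.

If $|g|,|h|\leq1$, then $|f_g|,|f_h|\leq1$ and $|w_g|,|w_h|\leq M$. So the function $f_gf_h-w_gw_h$ is bounded by $2M^2$, and its $L^1$ norm is at most $2M\|f-w\|$. By Cauchy--Schwarz, for every $\theta$,
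$$
\|T^f_\theta-T^w_\theta\|=\max_{g,h}\big|\E(f_gf_h-w_gw_h)\theta\big|\leq\big(4M^3\|f-w\|\big)^{1/2}\|\theta\|_2 .
$$
This is negligible for $\theta=1$, and has negligible expectation for $\theta=\omega$. Next, by (\ref{eq:omega}),
$$
\Ex\|T^w_\omega-T^w_1\|_2^2\leq M^4\,\E_{b,b'}|\Ex\omega(b)\omega(b')-1|\leq M^4M'(M^2+1)/m,
$$
which is negligible. Finally,
$$
|\E f_gf_h-(\E g)(\E h)|\leq\|f_g-\E g\|_1+\|f_h-\E h\|_1\leq2\gamma,
$$
so $\|T^f_1-1\|\leq2\gamma$.
\end{proof}

We next control the edges of $G$ which we did not ask for. Call an index $z\in\Lambda\times[m]$ \emph{bad} if $a_z\in N[a_{z'}]$ for some $z'\neq z$. Say that $(b,\bar\alpha)\in\Omega_j$ \emph{selects} the indices $(\lambda,\alpha_\lambda)$ for $\lambda\in\Lambda_j$. Call it \emph{bad} if $b\in N[a_z]$ for some index $z$ which it does not select. Let $Q_{jj'}$ be the average over $\Omega_j\times\Omega_{j'}$ of $\nu_j(b,\bar\alpha)\nu_{j'}(b',\bar\alpha')1_{b'\in N[b]}$.

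\begin{claim}\label{cl:bad}
The proportion of bad indices, and the quantities $\E\,\nu_j1_{\mathrm{bad}}$ and $mQ_{jj'}$, all have expectation $o(1)$.
\end{claim}
\begin{proof}
By (i), a given index is bad with probability at most $tKm\cdot Mp=o(1)$. For fixed $(b,\bar\alpha)$, the weight $\nu_j(b,\bar\alpha)$ has expectation $1$ and depends only on the selected vertices, while badness depends only on the others. So the second expectation is also at most $tKm\cdot Mp$. For the third, let $r=|\Lambda_j\cap\Lambda_{j'}|$. By (\ref{eq:moments}),
$$
\Ex Q_{jj'}\leq\E_{b,b'}1_{b'\in N[b]}\Big(1+\frac{c(b,b')}m\Big)^r\leq2^r\Big(Mp+\E\big(c/m\big)^{r+2}\Big)\leq2^r\Big(Mp+(LM^2)^r\frac{\|c\|_2^2}{m^2}\Big).
$$
This is $o(1/m)$ by (\ref{eq:m}).
\end{proof}

There are at most $t^3K^2$ triples $(j,\lambda,\lambda')$. By Markov's inequality, we may therefore fix the vertices $a_z$ so that the quantities in Claim \ref{cl:bad} are $o(1)$, and so that for all triples,
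\begin{equation}\label{eq:fixed}
\|k_{j\lambda\lambda'}-1\|\leq12t^3K^2\gamma=\frac1{2K}\quad\text{and}\quad\|k_{j\lambda\lambda'}\|_2^2=o(m).
\end{equation}
If $\Lambda_j$ is empty then $Z_j=1$. Otherwise $Z_j=\E k_{j\lambda\lambda'}$. In either case $Z_j\geq1/2$. From now on, $\Omega_j$ carries the probability measure with density $\nu_j/Z_j$.

For each $j$, let $W_j$ be a list of $Km$ independent random points of $\Omega_j$. For each $i$, let $U_i=\{i\}\times[K]\times[m]$. Define a bipartite graph $G^*$ with sides $\bigcup_iU_i$ and $\bigsqcup_jW_j$ by joining each point to the indices it selects. Sending $U_i$ to $i$ and $W_j$ to $j$ gives a homomorphism $\pi\colon G^*\to\Gamma$ with fibers of size $Km$.

Fix $ij\in E(\Gamma)$, and consider the kernel $h(z,y)=m1_{y\text{ selects }z}-1$ on $U_i\times\Omega_j$. It satisfies $\|h\|_2^2\leq m$. Given $g\colon U_i\to[-1,1]$, let $g_l(\alpha)=g(i,l,\alpha)-\E_{\alpha'}g(i,l,\alpha')$. Then
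$$
h_g(b,\bar\alpha)=\frac1K\sum_{l=1}^Kg_l(\alpha_{(i,l)}).
$$
Each $g_l$ has mean zero on $[m]$ and is bounded by $2$. Expanding the square and using (\ref{eq:fixed}) on the cross terms gives
$$
\|h_g\|_2^2\leq\frac4K+\frac{4}{2KZ_j}\leq\frac8K .
$$
So $\|h\|\leq3/\sqrt K$. By Lemma \ref{lem:sample}, the kernel $m1_{G^*}-1$ on $U_i\times W_j$ has expected norm at most $5/\sqrt K$. The pairs of fibers over edges of $\Gamma$ have total measure at most $1/2$. Hence, with probability at least $3/4$,
\begin{equation}\label{eq:model}
\big\|m1_{G^*}-1_\Gamma\circ(\pi\times\pi)\big\|\leq10/\sqrt K .
\end{equation}

Now delete the following vertices of $G^*$.
\begin{enumerate}[(a)]
\item All bad indices and all bad points.
\item Every point $(b,\bar\alpha)$ for which another chosen point $(b',\bar\alpha')$ has $b'\in N[b]$.
\item Every point which has two selected indices in common with another chosen point.
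\end{enumerate}
Independent points of $\Omega_j$ and $\Omega_{j'}$ are related as in (b) with probability at most $4Q_{jj'}=o(1/m)$. They select the same indices in two given blocks $\lambda\neq\lambda'$ with probability
$$
\frac{\langle k_{j\lambda\lambda'},k_{j'\lambda\lambda'}\rangle}{m^2Z_jZ_{j'}}=o(1/m),
$$
by (\ref{eq:fixed}). Thus the expected number of deleted vertices is $o(m)$. Fix an outcome in which (\ref{eq:model}) holds and $o(m)$ vertices are deleted. Delete further vertices until every fiber has size $\lceil Km/2\rceil$. This multiplies the norm in (\ref{eq:model}) by at most $4$. So the resulting graph $G^{**}$ is a $\delta$-model of $\Gamma$ with $\rho=1/m$, and it has no $4$-cycle by (c).

Finally, map $G^{**}$ to $G$ by $z\mapsto a_z$ and $(b,\bar\alpha)\mapsto b$. If $(b,\bar\alpha)$ selects $z$, then $f(a_z,b)>0$, so $a_zb$ is an edge of $G$. By (a) and (b), every other pair of distinct vertices of $G^{**}$ is mapped to a pair of distinct nonadjacent vertices. So $G^{**}$ is isomorphic to an induced subgraph of $G$. \qed

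\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{thm:univ}.}
Clearly (3) implies (2).

Assume (2), and let $G_n\in\calH$ be a $\delta_n$-model of an edge $\Gamma$, where $\delta_n\to0$. Put $F=1_\Gamma\circ(\pi\times\pi)$, and consider a partition of $V(G_n)$ into at most $s$ parts. Since $0\leq F\leq 1$ and $\E F=1/2$, the pairs of parts on which $F$ has mean at least $1/4$ have measure at least $1/3$. Averaging $\rho^{-1}1_{G_n}$ and $F$ over pairs of parts gives two functions at $L^1$ distance at most $s^2\delta_n$. So for large $n$, the pairs of density at least $\rho/8\geq p(G_n)/8$ have measure at least $1/4$. Thus (1) holds.

Assume (1). Passing to a subsequence, we may suppose that $p(G_n)\leq n^{-n}$ and that $G_n$ satisfies the condition in the definition of diffuse with $s=4^{n^n}$. Then Proposition \ref{prop:seed} applies with $L=n$ and $\eta=n^{-n}$, and Proposition \ref{prop:models} gives (3). \qed

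\section{Jump from Exponential to Tower}\label{sec:tower}

We begin with the upper bound.

\begin{theorem}\label{thm:upper}
If $\calH$ has finite VC-dimension and is not expansive, then there is $C$ such that $S_{\calH}(\e)\leq2^{\e^{-C}}$ for all small $\e$.
\end{theorem}
\begin{proof}
Suppose not. Then for every $n\geq2$ there are $\e_n<1/n$ and $G_n\in\calH$ such that $G_n$ has no sparse $\e_n$-regular partition with at most $2^{L^n}$ parts, where $L=1/\e_n$. In particular, $p=p(G_n)>0$. Applying Theorem \ref{thm:vc} with parameter $\e_np$ shows that $(L/p)^C>2^{L^n}$, for a constant $C$ depending only on $\calH$. So $p$ is negligible.

Let $\eta=2L^{-n}$, so that $4^{1/\eta}=2^{L^n}$. In a partition with at most this many parts, the irregular pairs have measure more than $1/L$, and each has density more than $L^{-3}p$. By Proposition \ref{prop:seed}, the sequence has a $\gamma$-seed for every $\gamma>0$. By Proposition \ref{prop:models}, $\calH$ is expansive, a contradiction.
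\end{proof}

For the lower bound, we turn a sparse regular partition of a model of $\Gamma$ into a regular partition of $\Gamma$ by random rounding.

\begin{theorem}\label{thm:lower}
If $\calH$ has infinite VC-dimension or is expansive, then $S_{\calH}(\e)\geq\Tw(\Omega(\e^{-1/2}))$.
\end{theorem}
\begin{proof}
The first case follows from Theorem \ref{thm:dense}, since $S_{\calH}\geq M_{\calH}$. So assume $\calH$ is expansive. Let $\e$ be small, put $\tau=4\e^{1/4}$, and let $T=\Tw(c\tau^{-2})$ be as in Theorem \ref{thm:FL}. Take a graph $\Gamma$ from that theorem, with sides $I_1,I_2$ of size $t$, where $4T^2/\sqrt t\leq\e$. By Theorem \ref{thm:univ}, $\calH$ contains $\delta$-models of $\Gamma$ for all $\delta$, and their orders tend to infinity as $\delta\to0$. It therefore suffices to show that if $\delta<\min\{p(\Gamma),\e/(2T^2)\}$, then a $\delta$-model $G$ has no sparse $\e$-regular partition $\calP$ with fewer than $T$ parts.

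Suppose it does. Let $\pi,\rho$ be as in Definition \ref{def:model}, let $F=1_\Gamma\circ(\pi\times\pi)$, and recall that $p=p(G)\leq\rho$. If $(X,Y)$ is $(\e,p)$-regular with density $d$, then for all $X'\subseteq X$ and $Y'\subseteq Y$,
$$
\big|e_G(X',Y')-d|X'||Y'|\big|\leq\e(d+p)|X||Y|.
$$
This is clear when both subsets are large. If, say, $|X'|<\e|X|$, regularity applied to $(X\setminus X',Y)$ gives $e_G(X',Y)\leq\e(d+p)|X||Y|$, and the bound follows. Consequently, as a kernel on $V(G)^2$,
$$
\|1_{X\times Y}(F-d/\rho)\|\leq4\e\,\frac{d+p}\rho\,\mu(X)\mu(Y)+\delta .
$$
Let $c_{XY}\in[0,1]$ be the mean of $F$ on $X\times Y$. Replacing $d/\rho$ by $c_{XY}$ at most doubles the norm. For an irregular pair, we use the trivial bound $\mu(X)\mu(Y)$. Summing over all pairs of parts,
$$
\sum_{X,Y\in\calP}\|1_{X\times Y}(F-c_{XY})\|\leq16\e+2T^2\delta+\e\leq18\e .
$$

For $v\in V(\Gamma)$, let $\phi_X(v)$ be the proportion of $\pi^{-1}(v)$ which lies in $X$, and put
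$$
R_{XY}(v,v')=\phi_X(v)\big(1_\Gamma(v,v')-c_{XY}\big)\phi_Y(v').
$$
Using test functions which are constant on fibers, we get $\sum_{X,Y}\|R_{XY}\|\leq18\e$. Form a random partition $\{\widehat X:X\in\calP\}$ of $V(\Gamma)$ by placing each $v$ independently in $\widehat X$ with probability $\phi_X(v)$. Let $\widehat R_{XY}=1_{\widehat X\times\widehat Y}(1_\Gamma-c_{XY})$. For $i,j\in\{1,2\}$, we claim that
$$
\Ex\big\|\widehat R_{XY}|_{I_i\times I_j}\big\|\leq\big\|R_{XY}|_{I_i\times I_j}\big\|+4/\sqrt t\leq4\|R_{XY}\|+4/\sqrt t .
$$
For $i\neq j$, apply Lemma \ref{lem:sample} first to the rows and then to the columns. For $i=j$, the norm on the left equals $c_{XY}|\widehat X\cap I_i||\widehat Y\cap I_i|/t^2$, whose expectation is at most $\|R_{XY}|_{I_i\times I_i}\|+1/t$. Averaging over the four blocks, some outcome has $\sum_{X,Y}\|\widehat R_{XY}\|\leq73\e$.

Discard any empty parts. A pair with $\|\widehat R_{XY}\|\leq\frac12\tau^3\mu(\widehat X)\mu(\widehat Y)$ is $(\tau,1)$-regular in $\Gamma$, since each of its large subpairs has density within $\tau/2$ of $c_{XY}$. The remaining pairs have measure at most $146\e/\tau^3\leq\tau$. So $\Gamma$ has a $\tau$-regular partition with fewer than $T$ parts, a contradiction.
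\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:finite}.}
Let $\calH=\Forb(\calF)$. By Fact \ref{fact:vc}, $\calH$ has finite VC-dimension exactly when $\calF$ contains a bipartite, a co-bipartite and a split graph. Forests are bipartite. So by Theorems \ref{thm:upper} and \ref{thm:lower}, it suffices to show that $\calH$ is expansive if and only if $\calF$ contains no forest.

Suppose $\calF$ contains no forest, and let $g$ bound the orders of its members. Take a random bipartite graph with sides of size $n$ and edge probability $\rho=(\log n)/n$. By the Chernoff bound and a union bound over pairs of subsets, it is an $o(1)$-model of an edge with high probability. The expected number of cycles of length at most $g$ is $(\log n)^{O(1)}$. Deleting $o(n)$ vertices from each side therefore leaves an $o(1)$-model of girth greater than $g$, which lies in $\calH$.

Conversely, suppose $\calH$ is expansive. By Theorem \ref{thm:univ}, it contains $\delta$-models of an edge with no $4$-cycle. Their average degree tends to infinity as $\delta\to0$. Indeed, a large balanced bipartite graph of bounded average degree has a subset of linear size on each side with no edges between the two, which is impossible in a $\delta$-model with $\delta$ small. So $\calH$ contains bipartite graphs with no $4$-cycle and arbitrarily large minimum degree. In such a graph, two vertices have at most one common neighbor, so any given tree can be embedded greedily as an induced subgraph. Hence $\calH$ contains every forest. \qed

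\vspace{2mm}

The same argument shows that $\calH$ is not expansive whenever its bipartite members with no $4$-cycle have bounded average degree.

\section{Jump from Constant to Polynomial}\label{sec:const}

We first observe that, in a graph of bounded degree, most edges must lie in irregular pairs.

\begin{lemma}\label{lem:bounded}
Let $G=(V,E)$ have maximum degree at most $r\geq 1$, and let $\e\leq1/(4r)$. If $\calP$ is a sparse $\e$-regular partition with at most $s$ parts, then the sum of $e_G(X,Y)$ over its regular pairs is at most $\e\,e_G(V,V)+(4rs)^2$.
\end{lemma}
\begin{proof}
Pairs in which both parts have size less than $4r$ contribute at most $(4rs)^2$. Consider any other regular pair, say with $|X|\leq|Y|$. A set of $\lceil\e|X|\rceil$ vertices of $X$ has at most $r(\e|Y|+1)\leq|Y|/2$ neighbors. So $(X,Y)$ has a large subpair with no edges, and regularity gives $d_G(X,Y)\leq\e p(G)$.
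\end{proof}

\begin{proposition}\label{prop:const}
Let $\calH$ be a hereditary graph property.
\begin{enumerate}
\item If $\calH$ contains every perfect matching, then $S_{\calH}(\e)\geq1/(4\e)$ for $\e\leq1/4$.
\item If $\calH$ omits some perfect matching and $M_{\calH}$ is bounded, then $S_{\calH}$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), consider a sparse $\e$-regular partition of a large perfect matching, with at most $s=S_{\calH}(\e)$ parts. For each part $X$, let $m_X$ be the sum of $e_G(X,Y)$ over the parts $Y$ for which $(X,Y)$ is irregular. Then $m_X$ is at most $|X|$, and also at most the total size of those $Y$. By Lemma \ref{lem:bounded}, $\sum_Xm_X\geq|V|/2$. Hence
$$
\e|V|^2\geq\sum_Xm_X^2\geq|V|^2/(4s).
$$

For (2), suppose $\calH$ omits the perfect matching with $k$ edges, and $M_{\calH}\leq C$. Let $G=(V,E)\in\calH$ be large, with density $p>0$. Let $V'$ be the set of vertices of degree at most $2p|V|/\e$, so that $\mu(V')\geq1-\e/2$. If $d_G(V',V')\leq\e^3p$, then the partition into $V'$ and its complement is sparse $\e$-regular.

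Otherwise, choose $k$ independent uniform ordered edges inside $V'$. Each endpoint takes any given value with probability at most $8/(\e^4|V|)$. So two endpoints of different edges are equal or adjacent with probability at most $64\e^{-8}(p+1/|V|)$. The $k$ edges never form an induced matching, so
$$
128k^2\e^{-8}(p+1/|V|)\geq1 .
$$
As $|V|$ is large, $p\geq p_0:=\e^8/(256k^2)$. Moreover, $G$ has an $\e p_0$-regular partition with at most $C$ parts, and this partition is sparse $\e$-regular. Thus $S_{\calH}(\e)\leq\max\{C,2\}$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm:main} and \ref{thm:char}.}
If $\calH$ has infinite VC-dimension or is expansive, it is in the tower range by Theorem \ref{thm:lower} and Corollary \ref{cor:scott}. Otherwise, Theorem \ref{thm:upper} gives $S_{\calH}(\e)\leq2^{\e^{-C}}$. If in addition $M_{\calH}$ is unbounded or $\calH$ contains every perfect matching, then $S_{\calH}(\e)\geq\e^{-1+o(1)}$, by Theorem \ref{thm:dense} or Proposition \ref{prop:const}(1) respectively. So $\calH$ is in the intermediate range. Finally, whenever $M_{\calH}$ is bounded and $\calH$ omits a perfect matching, $S_{\calH}$ is bounded by Proposition \ref{prop:const}(2). It is monotone and integer valued, so it is eventually constant. \qed

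\section{Growth rates between Polynomial and Exponential}\label{sec:between}

In this section we prove Theorem \ref{thm:between}. The examples are lifts of point-line incidence graphs in the real plane. The geometry gives the upper bound, and the randomness of the lifts gives the lower bound.

For an integer $r\geq3$, consider the standard configuration consisting of the points $[r]\times[2r^2]$ and the lines $y=ax+b$ with $a\in[r]$ and $b\in[r^2]$. Each line contains $r$ of the points, and each point is on at most $r$ of the lines. Put $D_r=\lfloor\Delta(\sqrt r)\rfloor$.

\begin{lemma}\label{lem:base}
The incidence graph of this configuration has a spanning subgraph $J_r$, with $3r^3$ vertices and $D_rr^3$ edges, in which every set of $k\geq 1$ vertices spans at most $20k\Delta(k^2)$ edges.
\end{lemma}
\begin{proof}
Independently for each line, keep $D_r$ of its incidences uniformly at random. Any $k$ vertices span at most $D_rk$ edges, which suffices when $k>r^{1/4}$. Any $j$ given incidences are all kept with probability at most $(D_r/r)^j\leq r^{-j/2}$. So the probability that some $k\leq r^{1/4}$ vertices span at least $20k$ edges is at most
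\[
\sum_{1\leq k\leq r^{1/4}}(3r^3)^k\binom{k^2}{20k}r^{-10k}\leq\sum_{k\geq1}(3r^{-2})^k<1 .\qedhere
\]
\end{proof}

Let $\calH$ be the class of graphs $G$ which admit a homomorphism $\pi\colon G\to J_r$, for some $r$, that is injective on the neighborhood of each vertex. This is a hereditary property. Theorem \ref{thm:between} follows from the next two lemmas.

\begin{lemma}
For all small $\e$, $S_{\calH}(\e)\geq\e^{-\Delta(\e^{-1/50})/50}$.
\end{lemma}
\begin{proof}
Let $r=\lfloor\e^{-1/24}\rfloor$, $D=D_r$ and $s=\lfloor\e^{-D/25}\rfloor$. Since $D\geq\Delta(\e^{-1/50})/2$, it suffices to show $S_{\calH}(\e)>s$. For large even $n$, form $G\in\calH$ by replacing each vertex of $J_r$ by $n$ vertices, and each edge by an independent uniformly random perfect matching.

Suppose $G$ has a sparse $\e$-regular partition with at most $s$ parts, and let $\Sigma\subseteq V(G)^2$ be the union of its irregular pairs. Then $\Sigma$ is symmetric and $|\Sigma|\leq\theta n^2$, where $\theta=9\e r^6\leq9\e^{3/4}$. By Lemma \ref{lem:bounded}, $\Sigma$ contains at least three quarters of the edges. So at least half of the $Dr^3$ matchings have at least $n/2$ edges in $\Sigma$.

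For a fixed $\Sigma$ of this size, a given matching has at least $n/2$ edges in $\Sigma$ with probability at most
$$
\binom{|\Sigma|}{n/2}(2/n)^{n/2}\leq(4e\theta)^{n/2}\leq\e^{n/4}.
$$
There are at most $s^{3r^3n}2^{s^2}$ choices for $\Sigma$. So the probability that $G$ has such a partition is at most
$$
s^{3r^3n}\,2^{s^2}\,2^{Dr^3}\,\e^{Dr^3n/8}.
$$
This tends to $0$ as $n\to\infty$, because $3/25<1/8$.
\end{proof}

For the upper bound we use the polynomial regularity lemma of Fox, Pach and Suk \cite{FPS1}, in the following form. Every large graph defined by a fixed semi-algebraic relation has a partition into $\e^{-O(1)}$ parts in which the pairs that are neither complete nor empty have measure at most $\e$.

\begin{lemma}
There is $C>0$ such that $S_{\calH}(\e)\leq\e^{-C\Delta(\e^{-C})}$ for all small $\e$.
\end{lemma}
\begin{proof}
Let $G=(V,E)\in\calH$ be large, with homomorphism $\pi\colon G\to J_r$. We find a partition in which the pairs containing an edge have measure at most $\e$. Any such partition is sparse $\e$-regular.

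Let $I$ be the graph on $V$ which joins $x$ and $y$ when $\pi(x)$ and $\pi(y)$ are incident in the plane. Then $I$ contains $G$. It is defined by a fixed semi-algebraic relation, using one extra coordinate to distinguish points from lines and another to separate vertices with the same image. Apply \cite{FPS1} to $I$ with parameter $\e/5$ to obtain a partition $\calP_0$.

Give each $v\in V(J_r)$ the weight $\omega(v)=\mu(\pi^{-1}(v))$, and put $\tau=\e^2/200$. Call $v$ and its preimages \emph{heavy} if $\omega(v)\geq\tau$, and \emph{light} otherwise. For a line $\ell$, let $x_\ell$ be the total weight of the light points on $\ell$. Two distinct points lie on at most one line, so
$$
\Big(\sum_{\ell\text{ light}}\omega(\ell)x_\ell\Big)^2\leq\sum_{\ell\text{ light}}\omega(\ell)x_\ell^2\leq\sum_{v\text{ light}}\omega(v)^2+\tau\sum_{v\neq v'}\omega(v)\omega(v')\leq2\tau .
$$
Thus the ordered edges of $I$ between light vertices have measure at most $2\sqrt{2\tau}=\e/5$.

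Now let $J'\subseteq J_r$ consist of the edges with a heavy endpoint. At most $k=2\tau^{-2}$ vertices are heavy or have two heavy neighbors, and all other vertices have degree at most $1$ in $J'$. By Lemma \ref{lem:base}, every subgraph of $J'$ has a vertex of degree at most $d=\lfloor40\Delta(k^2)\rfloor$. So $J'$ can be oriented with all outdegrees at most $d$. Pull this orientation back to the edges of $G$ with a heavy endpoint. Since $\pi$ is injective on neighborhoods, the outdegrees are still at most $d$.

Color the vertices of $G$ independently and uniformly with $q=\lceil10d/\e\rceil$ colors. The \emph{label} of a vertex consists of its color and the set of colors of its outneighbors. Call $(x,y)\in V^2$ \emph{linked} if the color of one of them appears in the set recorded by the other. This depends only on the two labels, and every edge with a heavy endpoint is linked. The expected measure of the linked pairs is at most $2d/q+2d/|V|\leq2\e/5$. Fix a coloring which meets this bound.

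Refine $\calP_0$ according to labels, and according to whether a vertex is heavy. A pair of parts containing an edge of $G$ is of one of three kinds. It consists of linked pairs, or it lies in a pair of $\calP_0$ which is neither complete nor empty in $I$, or it consists of edges of $I$ between light vertices. The total measure of such pairs is at most $4\e/5$. The number of parts is at most $2|\calP_0|(q+1)^{d+1}$. Since $k$, $d$ and $q$ are all at most $\e^{-O(1)}$, this gives the stated bound.
\end{proof}

\end{document}
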